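\documentclass[reqno,11pt,a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{esint}
\usepackage[hmargin=3cm,vmargin=2.9cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand\e\varepsilon
\newcommand\R{\mathbb R}
\newcommand\C{\mathbb C}
\newcommand\D{\mathbb D}
\newcommand\Sp{\mathbb S^1}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title[A short proof of blow-up for a non-local Liouville equation]{A short proof of blow-up for a non-local Liouville-type equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Battaglia, Medina and Pistoia proved that, under generic assumptions, the equation
$$(-\Delta)^{\frac12}u=(h+\e k)e^u-1\quad\hbox{in }\Sp$$
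has solutions which blow up, as $\e\to0$, at a given boundary critical point of the harmonic extension of $h$. We give a short, self-contained proof. The bubble is corrected by a multiple of one explicit function, which does not depend on the concentration parameters, and the solution comes from a single application of Schauder's fixed point theorem.
\end{abstract}

\maketitle

\section{Introduction}

The Nirenberg problem asks which functions on the sphere are curvatures of conformal metrics. Its counterpart on the circle is the equation
\begin{equation}\label{e0}
(-\Delta)^{\frac12}u=he^u-1\quad\hbox{in }\Sp,
\end{equation}
where, with integrals on $\Sp$ always taken with respect to arc length,
\begin{equation}\label{pv}
\Lambda u(z):=(-\Delta)^{\frac12}u(z)=\frac1\pi\,\hbox{p.v.}\int_{\Sp}\frac{u(z)-u(w)}{|z-w|^2}\,dw.
\end{equation}
If $U$ is the harmonic extension of a solution to the disk $\D$, then $e^{2U}|dz|^2$ is a flat metric whose boundary has geodesic curvature $h$. An interpretation in terms of planar curves was given by Da Lio, Martinazzi and Rivi\`ere \cite{dmr}.

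Existence results for \eqref{e0} are due to Chang and Liu \cite{cl}, Liu and Huang \cite{lh}, Zhang \cite{z} and Ruiz \cite{r}, and sequences of blowing-up solutions were analyzed in \cite{gl,dmr,jlmr}. In particular, Jevnikar, L\'opez-Soriano, Medina and Ruiz \cite{jlmr} showed that, when the curvatures converge to $h$ in $C^2$ and the masses are bounded, blow-up takes place at one point, at which $h$ is positive and the gradient of its harmonic extension vanishes. That gradient also governs the perturbative problem on the line studied in \cite{bcfp}.

In the converse direction, Battaglia, Medina and Pistoia \cite{bmp2} constructed solutions of
\begin{equation}\label{p}
(-\Delta)^{\frac12}u=h_\e e^u-1\quad\hbox{in }\Sp,\qquad h_\e:=h+\e k,
\end{equation}
blowing up at such a point. The purpose of this note is to give a short proof of their theorem. We place the point at $1\in\Sp$ and denote by a prime the derivative with respect to the angle. The assumptions of \cite{bmp2} are the criticality condition
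\begin{equation}\label{h1}
h(1)>0,\qquad h'(1)=\Lambda h(1)=0,
\end{equation}
the non-degeneracy condition
\begin{equation}\label{nondeg}
\mathfrak D:=\left(h''(1)-\frac{2Q(h)}{\pi^2h(1)}\right)h''(1)+\big(\Lambda h'(1)\big)^2\ne0,
\end{equation}
in which
$$Q(h):=\int_{\Sp\times\Sp}\log\frac1{|z-w|}\,\widehat h(z)\widehat h(w)\,dw\,dz,\qquad\widehat h(z):=\frac{h(z)-h(1)}{|z-1|^2},$$
and the transversality condition
\begin{equation}\label{cond}
\mathfrak T:=h''(1)\Lambda k(1)-k'(1)\Lambda h'(1)\ne0.
\end{equation}
Since $k$ will only be of class $C^1$, it is understood in \eqref{cond} that the principal value defining $\Lambda k(1)$ exists.

\begin{theorem}\label{main}
Let $h\in C^{2,\alpha}(\Sp)$, $0<\alpha<1$, and $k\in C^1(\Sp)$ satisfy \eqref{h1}, \eqref{nondeg} and \eqref{cond}. Then there is $\e_0>0$ such that, for every $\e$ with $|\e|<\e_0$ and $\e\,\mathfrak T/\mathfrak D<0$, problem \eqref{p} has a classical solution $u_\e$, and $u_\e$ blows up at $1$ as $\e\to0$.

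More precisely, there are $\delta_\e>0$ and $\xi_\e\in\Sp$, with $\delta_\e=-\e\,\mathfrak T/\mathfrak D+o(\e)$ and $\xi_\e=1+O(\e)$, such that
\begin{equation}\label{profile}
\big\|u_\e\circ f_{\delta_\e,\xi_\e}+\log|f'_{\delta_\e,\xi_\e}|+\log h(1)\big\|_{L^\infty(\Sp)}=O(\e),
\end{equation}
where
$$f_{\delta,\xi}(z):=\frac{z+(1-\delta)\xi}{1+(1-\delta)\overline\xi z}.$$
\end{theorem}

This contains \cite[Theorem 1.1]{bmp2}, where \eqref{profile} is stated in $L^p$ for $p<\infty$. The proof in \cite{bmp2}, to our knowledge the only previous one, is a Lyapunov--Schmidt reduction with three parameters. It corrects the bubble by the logarithmic potential of $h\circ f_{\delta,\xi}-h(\xi)$. This potential has to be expanded pointwise and then inserted into singular double integrals, while the linear theory and several of the estimates are taken from the earlier paper \cite{bmp1}.

We avoid these expansions by a different choice of the correction. Suppose that $h(1)=1$ and $k(1)=0$. Let $a=(1-\delta)\xi$, and let $\omega$ be the solution of $\Lambda\omega=\widehat h$ with $\omega(1)=0$. The approximate solution is
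$$\boxed{u(z)\approx\log\frac{1-|a|^2}{|z-a|^2}+(1-|a|^2)\,\omega(z).}$$
The function $\omega$ is of class $C^1$ and does not depend on $a$ or $\e$. Thus, before any rescaling, the error is bounded pointwise by $C|\e||z-a|$, and all the norms we need follow from one exact integral. The projection of the error on the kernel of the linearized operator is read off from derivatives of holomorphic functions at $a$, and $Q(h)$ arises from the one-line identity $\Lambda\big((h-1)\omega\big)(1)=-Q(h)/\pi^2$. Finally, $a$ and the remainder are found together by Schauder's theorem, so that no contraction estimate, Moser--Trudinger inequality or degree computation is required.

Several ingredients are not new. The conformal change of variable and the use of a second order correction are taken from \cite{bmp1,bmp2}, and reducing to nearly constant curvature by conformal maps goes back at least to Chang and Yang \cite{cy}. Up to a constant, $\omega$ appears in the introduction of \cite{bmp2}, where it serves to show that $Q(h)>0$. It can also be recognized in the leading term of the expansion in \cite[Section 2]{bmp2}. What is new here is to take it as the ansatz. Solving simultaneously for parameters and remainder by Schauder's theorem is a familiar device in gluing constructions, see Kapouleas \cite{k}. No result of \cite{bmp1,bmp2} is used below.

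Section 2 introduces the ansatz and estimates the error. Section 3 treats the linear operator and the nonlinear term, Section 4 computes the projection, and Section 5 concludes the proof.

\section{Ansatz and error estimates}

We may assume that
$$h(1)=1,\qquad k(1)=0,\qquad\mathfrak T/\mathfrak D<0,\qquad\e>0.$$
Indeed, $h_\e/h_\e(1)=h_*+\e_*k_*$, where
$$h_*=\frac h{h(1)},\qquad k_*=\frac{k-k(1)h_*}{h(1)},\qquad\e_*=\frac{h(1)}{h_\e(1)}\,\e=\e+O(\e^2).$$
Passing to these data adds $\log h_\e(1)=\log h(1)+O(\e)$ to $u$ and, by \eqref{h1}, divides both $\mathfrak D$ and $\mathfrak T$ by $h(1)^2$. The signs are then arranged by replacing $(\e,k)$ with $(-\e,-k)$ if necessary.

We regard $\Lambda:H^1(\Sp)\to L^2(\Sp)$ as the Fourier multiplier $z^n\mapsto|n|z^n$. It is given pointwise by \eqref{pv} on $C^{1,\beta}$ functions, $\beta>0$, and it is the normal derivative of the harmonic extension when the latter is in $C^1(\overline\D)$. For a real function $g\in C(\Sp)$, let
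\begin{equation}\label{schwarz}
F_g(a):=\fint_{\Sp}\frac{z+a}{z-a}\,g(z)\,dz,\qquad\hbox{so that}\qquad F_g'(a)=\frac1\pi\int_{\Sp}\frac{z\,g(z)}{(z-a)^2}\,dz.
\end{equation}
Then $F_g$ is holomorphic in $\D$, and $\re F_g$ is the harmonic extension of $g$.

By Kellogg's theorem \cite[Theorem 6.14]{gt}, the harmonic extension of a $C^{2,\alpha}(\Sp)$ function belongs to $C^{2,\alpha}(\overline\D)$. Hence $F_h\in C^2(\overline\D)$, and $zF_h'=\Lambda h-ih'$ on $\Sp$. Evaluating this identity and its angular derivative at $1$ gives
\begin{equation}\label{Fh}
F_h'(1)=0,\qquad F_h''(1)=-h''(1)-i\Lambda h'(1).
\end{equation}

\begin{lemma}\label{omega}
There is a real function $\omega\in C^1(\Sp)$ such that
$$\Lambda\omega=\widehat h,\qquad\omega(1)=0,\qquad\int_{\Sp}\widehat h\,\omega=\frac{Q(h)}\pi.$$
\end{lemma}

\begin{proof}
Set $\omega:=\re\Omega|_{\Sp}$, where
$$\Omega(z):=\int_1^z\frac{F_h(1)-F_h(\zeta)}{(\zeta-1)^2}\,d\zeta$$
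is a complex line integral. By \eqref{Fh} and Taylor's formula the integrand is continuous on $\overline\D$, so $\Omega\in C^1(\overline\D)$. On $\Sp$ we have $(z-1)^2=-z|z-1|^2$, and therefore $\Lambda\omega=\re(z\Omega')=\widehat h$. In particular $\widehat h$ is bounded and has zero mean. The last identity follows because $\frac1\pi\log\frac1{|z-w|}$ is the Green function of $\Lambda$.
\end{proof}

Fix a compact set $B\subset\{b\in\C:\re b>0\}$. For $b\in B$ and small $\e>0$ put
$$a:=1-\e b,\qquad t:=1-|a|^2=2\e\re b+O(\e^2),\qquad d(z):=|z-a|,\qquad f(z):=\frac{z+a}{1+\overline az}.$$
In what follows, $O$ and $o$ refer to $\e\to0$ and are uniform in $b\in B$ and $z\in\Sp$. Since $t$ is comparable to $\e$ and $d\ge1-|a|\ge t/2$, we have
\begin{equation}\label{d}
\e=O(d),\qquad|z-1|\le d+\e|b|=O(d).
\end{equation}
Moreover, $f-a=tz/(1+\overline az)$ and $f'=t/(1+\overline az)^2$, so that on $\Sp$
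\begin{equation}\label{key}
(d\circ f)^2=t|f'|\qquad\hbox{and}\qquad\fint_{\Sp}(d\circ f)^2=t.
\end{equation}

Composition with $f$ preserves harmonic functions, and $\log|f'|$ is harmonic. Taking normal derivatives, we get
$$\Lambda(g\circ f)=|f'|\,(\Lambda g)\circ f,\qquad\Lambda\log|f'|=-2\re\frac{\overline az}{1+\overline az}=|f'|-1.$$
The first formula extends from smooth $g$ to $g\in H^1(\Sp)$ by density. Thus $u\in H^1(\Sp)$ solves \eqref{p} if and only if $v:=u\circ f+\log|f'|$ solves
$$\Lambda v=(h_\e\circ f)\,e^v-1.$$
We look for $v$ in the form
$$v=W+\phi,\qquad W:=t\,\omega\circ f.$$
By \eqref{key}, $\Lambda W=(d^2\widehat h)\circ f$. Hence, setting $\rho:=h_\e e^{t\omega}-1$, we have to solve
\begin{equation}\label{eqphi}
(\Lambda-1)\phi=\mathcal E+\mathcal N(\phi),
\end{equation}
where
$$\mathcal E:=\rho\circ f-\Lambda W=(\rho-d^2\widehat h)\circ f,\qquad\mathcal N(\phi):=(\rho\circ f)(e^\phi-1)+e^\phi-1-\phi.$$

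\begin{proposition}\label{error}
We have
\begin{equation}\label{rho}
\rho=h-1+\e k+t\,h\omega+O(\e^2d^2),
\end{equation}
and
$$\|\mathcal E\|_{L^2}=O(\e^{3/2}),\qquad\|\rho\circ f\|_{L^2}=O(\e^{1/2}),\qquad\|\rho\circ f\|_{L^1}=O(\e).$$
\end{proposition}

\begin{proof}
The functions $k$ and $\omega$ are Lipschitz and vanish at $1$, so both are $O(d)$ by \eqref{d}. Expanding the exponential gives \eqref{rho}. Next,
$$h-1-d^2\widehat h=\big(|z-1|-d\big)\big(|z-1|+d\big)\widehat h=O(\e d).$$
Therefore $\rho-d^2\widehat h=O(\e d)$, and then $\rho=O(d^2)$ by \eqref{d}. The three bounds now follow from \eqref{key} and $d\le2$.
\end{proof}

\section{The projected problem}

The operator $\Lambda-1$ is diagonal in the Fourier basis, with kernel spanned by $z$ and $\overline z$. For a real function $g=\sum_ng_nz^n\in L^2(\Sp)$ define
$$Gg:=\sum_{n\ne\pm1}\frac{g_n}{|n|-1}\,z^n,\qquad\Pi g:=2g_1=\frac1\pi\int_{\Sp}g(z)\,\overline z\,dz.$$
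Then $Gg$ is real and
\begin{equation}\label{G}
(\Lambda-1)Gg=g-\re(z\,\Pi g).
\end{equation}
By Parseval's identity, $G$ is bounded from $L^2(\Sp)$ to $H^1(\Sp)$, hence compact from $L^2(\Sp)$ to $C(\Sp)$. The remainder will be sought in
$$X_\e:=\big\{\phi\in C(\Sp,\R):\|\phi\|_{L^\infty}\le\e^{5/4}\big\}.$$

\begin{lemma}\label{proj}
Uniformly for $\phi\in X_\e$ and $b\in B$,
$$\big\|G\big(\mathcal E+\mathcal N(\phi)\big)\big\|_{L^\infty}=O(\e^{3/2}),\qquad\Pi\mathcal N(\phi)=O(\e^{9/4}).$$
\end{lemma}

\begin{proof}
We have $|\mathcal N(\phi)|\le2\e^{5/4}|\rho\circ f|+\e^{5/2}$. By Proposition \ref{error}, $\mathcal N(\phi)$ is $O(\e^{7/4})$ in $L^2$ and $O(\e^{9/4})$ in $L^1$, while $\mathcal E$ is $O(\e^{3/2})$ in $L^2$.
\end{proof}

\section{Estimates on the projection}

For real $g\in C(\Sp)$ we have $\Pi g=F_g'(0)$, and $F_{g\circ f}-F_g\circ f$ is constant. Consequently
\begin{equation}\label{Pi}
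\Pi(g\circ f)=t\,F_g'(a).
\end{equation}
To pass to the limit in \eqref{Pi} we use a form of the classical comparison between conjugate Poisson integrals and truncated singular integrals (cf.\ \cite[Chapter III]{zy}). We include the proof.

\begin{lemma}\label{fatou}
Let $g\in C^1(\Sp)$ be real, and suppose that the principal value $\Lambda g(1)$ in \eqref{pv} exists. Then $F_g'(a)=\Lambda g(1)-ig'(1)+o(1)$.
\end{lemma}

\begin{proof}
The claim is true for $g=1$ and for $g=\im z$, for which $F_g=1$ and $F_g=-iz$. We may thus assume that $g(z)/|z-1|\to0$ as $z\to1$. By \eqref{d}, the arc $|z-1|\le\e$ contributes $o(\e)\cdot O(\e^{-2})\cdot\e=o(1)$ to the second integral in \eqref{schwarz}. Outside this arc, again by \eqref{d},
$$\frac z{(z-a)^2}=\frac z{(z-1)^2}+O\left(\frac\e{|z-1|^3}\right)=-\frac1{|z-1|^2}+O\left(\frac\e{|z-1|^3}\right).$$
The first term contributes $\Lambda g(1)+o(1)$. The second contributes $o(1)$: given $\sigma>0$, we have $|g|\le\sigma|z-1|$ near $1$, whence $\e\int_{|z-1|>\e}|g|\,|z-1|^{-3}\le C\sigma+C_\sigma\e$.
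\end{proof}

\begin{proposition}\label{reduced}
Uniformly for $b\in B$,
$$\frac{\Pi\mathcal E}{\e t}=\mathfrak F(b)+o(1),$$
where
$$\mathfrak F(b):=\big(h''(1)+i\Lambda h'(1)\big)b-\frac{2Q(h)}{\pi^2}\re b+\Lambda k(1)-ik'(1).$$
\end{proposition}

\begin{proof}
Since $\Pi\Lambda W=\Pi W$, we have $\Pi\mathcal E=\Pi\big((\rho-t\omega)\circ f\big)$. Let $g:=(h-1)\omega$. From \eqref{rho}, \eqref{key} and \eqref{Pi} we obtain
$$\frac{\Pi\mathcal E}t=F_h'(a)+\e F_k'(a)+tF_g'(a)+O(\e^2).$$
By \eqref{Fh}, $F_h'(a)=\e b\big(h''(1)+i\Lambda h'(1)\big)+o(\e)$. Lemma \ref{fatou} applies to $k$. It also applies to $g$, because $g(1)=g'(1)=0$ and, by Lemma \ref{omega},
$$\Lambda g(1)=-\frac1\pi\int_{\Sp}\widehat h\,\omega=-\frac{Q(h)}{\pi^2}.$$
It remains to recall that $t=2\e\re b+O(\e^2)$.
\end{proof}

\section{The fixed point argument: proof of Theorem \ref{main}}

Identifying $\C$ with $\R^2$, we have
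$$\mathfrak F(b)=\mathfrak A\begin{pmatrix}\re b\\ \im b\end{pmatrix}+\begin{pmatrix}\Lambda k(1)\\-k'(1)\end{pmatrix},\qquad
\mathfrak A:=\begin{pmatrix}h''(1)-2Q(h)/\pi^2&-\Lambda h'(1)\\ \Lambda h'(1)&h''(1)\end{pmatrix}.$$
Since $\det\mathfrak A=\mathfrak D\ne0$, we can write $\mathfrak F(b)=\mathfrak A(b-b_0)$, and Cramer's rule gives $\re b_0=-\mathfrak T/\mathfrak D>0$. Let $B$ be the closed disk with center $b_0$ and radius $\frac12\re b_0$. For small $\e>0$, define $T_\e:X_\e\times B\to C(\Sp,\R)\times\C$ by
$$T_\e(\phi,b):=\left(G\mathcal R,\ b-\mathfrak A^{-1}\frac{\Pi\mathcal R}{\e t}\right),\qquad\mathcal R:=\mathcal E+\mathcal N(\phi).$$
By Lemma \ref{proj} and Proposition \ref{reduced},
\begin{equation}\label{T}
T_\e(\phi,b)=\big(O(\e^{3/2}),\ b_0+o(1)\big)
\end{equation}
uniformly, so $T_\e$ maps $X_\e\times B$ into itself when $\e$ is small. For fixed $\e$, the map $(\phi,b)\mapsto\mathcal R\in C(\Sp)$ is continuous and bounded. As $G$ is compact, $T_\e$ is continuous and has relatively compact image. Schauder's theorem \cite[Corollary 11.2]{gt} states that such a self-map of a non-empty closed convex subset of a Banach space has a fixed point.

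At a fixed point $(\phi,b)$ we have $\phi=G\mathcal R\in H^1(\Sp)$ and $\Pi\mathcal R=0$, so \eqref{eqphi} holds by \eqref{G}. Undoing the change of variable with the help of \eqref{key}, we find that
$$u_\e:=\log\frac{1-|a|^2}{|z-a|^2}+t\omega+\phi\circ f^{-1}\in H^1(\Sp)$$
solves \eqref{p}. The right-hand side of \eqref{p} then lies in $H^1(\Sp)$. Hence $u_\e\in H^2(\Sp)\subset C^{1,\frac12}(\Sp)$, and the solution is classical.

Set $\delta_\e:=1-|a|$ and $\xi_\e:=a/|a|$, so that $f=f_{\delta_\e,\xi_\e}$. By \eqref{T} we have $b=b_0+o(1)$, and therefore $\delta_\e=\e\re b_0+o(\e)$ and $\xi_\e=1+O(\e)$. Estimate \eqref{profile} is the bound $\|W+\phi\|_{L^\infty}=O(\e)$. Finally, $e^{u_\e}$ equals $1+O(\e)$ times the Poisson kernel $(1-|a|^2)/|z-a|^2$, and $a\to1$. It follows that $u_\e(\xi_\e)\to+\infty$, that $u_\e\to-\infty$ locally uniformly in $\Sp\setminus\{1\}$, and that $h_\e e^{u_\e}$ converges weakly to $2\pi$ times the Dirac mass at $1$. \qed

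\begin{thebibliography}{99}

\bibitem{bcfp}
L.~Battaglia, M.~Cozzi, A.~J.~Fern\'andez, and A.~Pistoia.
\newblock Nonuniqueness for the nonlocal Liouville equation in $\R$ and applications.
\newblock {\em SIAM J. Math. Anal.}, 55(5):4816--4842, 2023.

\bibitem{bmp1}
L.~Battaglia, M.~Medina, and A.~Pistoia.
\newblock Large conformal metrics with prescribed Gaussian and geodesic curvatures.
\newblock {\em Calc. Var. Partial Differential Equations}, 60(1):Paper No. 39, 2021.

\bibitem{bmp2}
L.~Battaglia, M.~Medina, and A.~Pistoia.
\newblock A blow-up phenomenon for a non-local Liouville-type equation.
\newblock {\em J. Anal. Math.}, 2023, doi:10.1007/s11854-022-0260-1. Numbering as in arXiv:2011.01883.

\bibitem{cl}
K.~C. Chang and J.~Q. Liu.
\newblock A prescribing geodesic curvature problem.
\newblock {\em Math. Z.}, 223(2):343--365, 1996.

\bibitem{cy}
S.-Y.~A. Chang and P.~C. Yang.
\newblock A perturbation result in prescribing scalar curvature on $S^n$.
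\newblock {\em Duke Math. J.}, 64(1):27--69, 1991.

\bibitem{dmr}
F.~Da~Lio, L.~Martinazzi, and T.~Rivi\`ere.
\newblock Blow-up analysis of a nonlocal Liouville-type equation.
\newblock {\em Anal. PDE}, 8(7):1757--1805, 2015.

\bibitem{gt}
D.~Gilbarg and N.~S. Trudinger.
\newblock {\em Elliptic partial differential equations of second order}.
\newblock Second edition, Springer, Berlin, 1983.

\bibitem{gl}
Y.-X. Guo and J.-Q. Liu.
\newblock Blow-up analysis for solutions of the Laplacian equation with exponential Neumann boundary condition in dimension two.
\newblock {\em Commun. Contemp. Math.}, 8(6):737--761, 2006.

\bibitem{jlmr}
A.~Jevnikar, R.~L\'opez-Soriano, M.~Medina, and D.~Ruiz.
\newblock Blow-up analysis of conformal metrics of the disk with prescribed Gaussian and geodesic curvatures.
\newblock arXiv:2004.14680.

\bibitem{k}
N.~Kapouleas.
\newblock Complete constant mean curvature surfaces in Euclidean three-space.
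\newblock {\em Ann. of Math. (2)}, 131(2):239--330, 1990.

\bibitem{lh}
P.~Liu and W.~Huang.
\newblock On prescribing geodesic curvature on $D^2$.
\newblock {\em Nonlinear Anal.}, 60(3):465--473, 2005.

\bibitem{r}
D.~Ruiz.
\newblock Conformal metrics of the disk with prescribed Gaussian and geodesic curvatures.
\newblock arXiv:2108.12815.

\bibitem{z}
H.~Zhang.
\newblock Prescribing the boundary geodesic curvature on a compact scalar-flat Riemann surface via a flow method.
\newblock {\em Pacific J. Math.}, 273(2):307--330, 2015.

\bibitem{zy}
A.~Zygmund.
\newblock {\em Trigonometric series}, Vol. I.
\newblock Second edition, Cambridge University Press, 1959.

\end{thebibliography}

\end{document}
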